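\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\gH}{\mathfrak H}
\newcommand{\gN}{\mathfrak N}
\newcommand{\gL}{\mathfrak L}
\newcommand{\cH}{\mathcal H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\mul}{mul}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Proper extensions and moments]
{Unitary equivalence of proper extensions and the moments of the Cayley transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

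\begin{abstract}
Let $A$ be a simple symmetric operator and let $M(\cdot)$ be the Weyl function
of a boundary triplet for $A^*$. Hassi, Malamud and Mogilevskii found conditions
under which the function $K^*(B-M(\cdot))^{-1}K$ determines the pair of
extensions $\{A_0,A_B\}$ up to unitary equivalence.

We give a short proof of their theorem based on one identity for the moments of
the Cayley transform of $A_0$. It uses no boundary values of analytic functions,
and it does not assume the classical uniqueness theorem for Weyl functions. Their
two theorems on symmetric dual pairs are obtained together as a consequence. We
also show that one of their conditions needs a normalization, which is used in
their proof but is missing from its statement.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a closed symmetric operator with equal deficiency indices, finite or
infinite, in a Hilbert space $\gH$. Its domain need not be dense. A boundary
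triplet $\Pi=\{\cH,\Gm_0,\Gm_1\}$ for $A^*$ (see \cite{GG91,DM95}) describes the
extensions of $A$ by abstract boundary conditions. Thus $A_0=\ker\Gm_0$ is a
self-adjoint extension, and each bounded operator $B$ in $\cH$ gives an extension
$A_B=\ker(\Gm_1-B\Gm_0)$, which in general is not self-adjoint.

For simple $A$, the Weyl function $M(\cdot)$ is a complete unitary invariant of
$\Pi$. This uniqueness theorem is due to Derkach and Malamud \cite{DM91,DM95}, and
goes back to the work of Kre\u{\i}n, Langer and Textorius on $Q$-functions
\cite{KL73,LT77}; see \cite{BHS20} for an exposition and \cite{Jur23} for
Pontryagin spaces. Weyl functions of dual pairs \cite{MM02} are not complete
unitary invariants in general. Positive results for quasi-selfadjoint
contractions and systems were obtained by Arlinski\u{\i}, Hassi and de Snoo
\cite{AHS05,AHS09}.

Hassi, Malamud and Mogilevskii \cite{HMM,MMH12} studied the functions
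$K^*(B-M(\cdot))^{-1}K$, which are Weyl functions of the dual pair $\{A,A\}$.
They addressed the following question.

\emph{Suppose that two sets of data $\{A^{(j)},\Pi_j,B_j,K_j\}$, with simple
$A^{(j)}$ and invertible $K_j$, satisfy}
\begin{equation}\label{main}
K_1^*(B_1-M_1(z))^{-1}K_1=K_2^*(B_2-M_2(z))^{-1}K_2
\end{equation}
\emph{on a nonempty open subset of $\bC_+$. Under what conditions are the pairs
$\{A_0^{(j)},A_{B_j}^{(j)}\}$, $j\in\{1,2\}$, unitarily equivalent?}

Their main theorem \cite[Theorem 3.9]{HMM} gives four sufficient conditions. The
principal two are:

(i) for both $j$, the absolutely continuous part of the spectral measure of
$A_0^{(j)}$ is not equivalent to the Lebesgue measure;

(ii) equality \eqref{main} also holds in a part of $\bC_-$.

\noindent
The proof in \cite{HMM} starts from the integral representations of $M_1$ and
$M_2$. It compares the absolutely continuous parts of their measures by Fatou's
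theorem, and the singular parts by Stieltjes inversion. It then quotes two
further results: the equivalence of the measure of $M_j$ with the spectral
measure of $A_0^{(j)}$, and the uniqueness theorem above.

In Section \ref{s3} all of this is replaced by a comparison of Taylor
coefficients. In the variable $(z-i)/(z+i)$, the coefficients of a Weyl function
are given by the moments $G^*V^nG$, where $V$ is the Cayley transform of $A_0$
and $G$ is the $\gamma$-field at $i$. After a normalization, \eqref{main} says
that two Weyl functions differ by a constant $iD$. Hence \emph{all the moments
agree except the zeroth ones, which differ by $D$}. This one identity is used
twice. It turns (i) into the inequalities $D\le0\le D$, and once $D=0$ it says
that $V_1^nG_1h\mapsto V_2^nG_2h$ is the required unitary operator.

Several ingredients are borrowed. The normalization, the observation that the two
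measures differ by a multiple of the Lebesgue measure, and the use of two null
sets to get opposite inequalities all come from \cite{HMM}. Lemma \ref{basic},
which we prove in full, is the Cayley transform version of standard formulas for
$A^*$ and $M(\cdot)$; cf.\ \cite{LT77,BHS20}. Constructing a unitary operator from
equal moments is the usual proof of uniqueness of a minimal unitary dilation
\cite[Chapter I]{SNF}. Our contribution is the reduction of the whole theorem to
the moment identity.

Section \ref{s4} is not needed for the main theorem. There we deduce the two
theorems on dual pairs \cite[Theorems 4.6 and 4.7]{HMM} by a single argument. In
Section \ref{s5} an example shows that the fourth condition of \cite{HMM} has to
be read with normalized spectral functions. Statement numbers in \cite{HMM} refer
to the arXiv version.

\textbf{Notation.} Hilbert spaces are separable, and inner products are linear in
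the first argument. We write $[\cH_1,\cH_2]$ and $[\cH]$ for the spaces of bounded
operators, $\rho(\cdot)$ for the resolvent set, $\bC_\pm$ for the open half-planes
and $m$ for the Lebesgue measure on $\bR$. An invertible operator is a bounded
bijection.

\section{Preliminaries}

\subsection{Self-adjoint relations and the Cayley transform}
Operators are identified with their graphs. A self-adjoint relation $A_0$ in $\gH$
is the orthogonal sum of a self-adjoint operator and $\{0\}\oplus\mul A_0$, where
$\mul A_0=\{f':\{0,f'\}\in A_0\}$. The spectral measure $E$ of $A_0$, its
absolutely continuous part $E^{ac}$ and the spectrum $\sigma_{ac}(A_0)$ are those
of this operator. We extend $E$ to $\overline\bR=\bR\cup\{\infty\}$ by letting
$E(\{\infty\})$ be the orthogonal projection onto $\mul A_0$. Put
\[
\omega(z)=\frac{z-i}{z+i},\qquad \omega(\infty)=1,\qquad
d\nu(t)=\frac{dt}{\pi(1+t^2)}.
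\]
By the spectral theorem, the Cayley transform $V=\int_{\overline\bR}\omega\,dE$
is unitary and
\begin{equation}\label{cayley}
A_0=\bigl\{\{u-Vu,\ i(u+Vu)\}:u\in\gH\bigr\}.
\end{equation}
The map $\omega$ identifies $\overline\bR$ with the unit circle and $\nu$ with
normalized arc length.

\subsection{Boundary triplets and Weyl functions}
Let $A$ be a closed symmetric operator in $\gH$. It is \emph{simple} if it has no
self-adjoint orthogonal summand acting in a nonzero subspace. For elements
$\wh f=\{f,f'\}$ and $\wh g=\{g,g'\}$ of the adjoint relation $A^*$, put
$[\wh f,\wh g]=(f',g)-(f,g')$.

\begin{definition}
An (ordinary) \emph{boundary triplet} $\Pi=\{\cH,\Gm_0,\Gm_1\}$ for $A^*$ consists
of a Hilbert space $\cH$ and a linear surjection
$\Gm=(\Gm_0,\Gm_1):A^*\to\cH\oplus\cH$ satisfying Green's identity
\begin{equation}\label{green}
[\wh f,\wh g]=(\Gm_1\wh f,\Gm_0\wh g)-(\Gm_0\wh f,\Gm_1\wh g),
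\qquad \wh f,\wh g\in A^*.
\end{equation}
Triplets for $A^{(1)*}$ and $A^{(2)*}$ with the same $\cH$ are \emph{unitarily
equivalent} by means of a unitary operator $U$ if $\wt U=U\oplus U$ maps
$A^{(1)*}$ onto $A^{(2)*}$ and $\Gm^{(2)}\wt U=\Gm^{(1)}$ on $A^{(1)*}$.
\end{definition}

We use three elementary consequences of the definition \cite[Section 2.1]{BHS20}:
$\Gm$ is bounded, $\ker\Gm=A$, and $A_0=\ker\Gm_0$ is self-adjoint.

Let $\wh\gN_z=\{\{f,f'\}\in A^*:f'=zf\}$. If $T\subset A^*$ is a closed relation,
then
\begin{equation}\label{dec}
A^*=T\dotplus\wh\gN_z,\qquad z\in\rho(T),
\end{equation}
since for $\{f,f'\}\in A^*$ there is exactly one $\{g,g'\}\in T$ with
$g'-zg=f'-zf$. Hence any bounded surjection $A^*\to\cH$ with kernel $T$ is
invertible on $\wh\gN_z$. Applied to $\Gm_0$, this defines the
\emph{$\gamma$-field} $\gamma(z)\in[\cH,\gH]$ and the \emph{Weyl function}
$M(z)\in[\cH]$ by
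\[
\Gm\{\gamma(z)h,z\gamma(z)h\}=(h,M(z)h),\qquad h\in\cH,\quad z\in\bC\setminus\bR.
\]
Applied to $\Gm_1-B\Gm_0$ with $B\in[\cH]$, it shows that $B-M(z)$ is invertible
for nonreal $z\in\rho(A_B)$. Identity \eqref{green} gives
$M(z)-M(w)^*=(z-\bar w)\gamma(w)^*\gamma(z)$, and in particular
\begin{equation}\label{sym}
M(\bar z)=M(z)^*,\qquad \im M(i)=\gamma(i)^*\gamma(i).
\end{equation}

The next notion occurs only in condition (a4) below. The \emph{spectral measure
of $M(\cdot)$} is the unique nonnegative operator measure $\Sigma$ such that
\begin{equation}\label{nev}
M(z)=C_0+C_1z+\int_\bR\frac{1+tz}{t-z}\,\frac{d\Sigma(t)}{1+t^2},\qquad z\in\bC_+,
\end{equation}
for some bounded $C_0=C_0^*$ and $C_1\ge0$. Its left-continuous distribution
function $\Sigma(t)$, with $\Sigma(0)=0$, is the \emph{spectral function} of
$M(\cdot)$.

\section{Unitary equivalence of proper extensions}\label{s3}

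\subsection{Basic lemma}
We first express a boundary triplet through the Cayley transform of $A_0$.

\begin{lemma}\label{basic}
Let $\Pi$ be a boundary triplet for $A^*$, let $V$ be the Cayley transform of
$A_0$, and let $G=\gamma(i)$. Then:

{\rm(i)} $A^*$ consists of the elements
\[
\Phi(u,h)=\{u+Gh-Vu,\ i(u+Gh+Vu)\},\qquad u\in\gH,\quad h\in\cH,
\]
and their boundary values are
\begin{equation}\label{bv}
\Gm_0\Phi(u,h)=h,\qquad \Gm_1\Phi(u,h)=2iG^*u+M(i)h;
\end{equation}

{\rm(ii)} for $z\in\bC_+$,
\begin{equation}\label{series}
M(z)=\re M(i)+iG^*G+2i\sum_{n\ge1}\omega(z)^n\,G^*V^{-n}G;
\end{equation}

{\rm(iii)} if $A$ is simple, the vectors $V^nGh$, $n\in\bZ$, $h\in\cH$, span a
dense subspace of $\gH$.
\end{lemma}

\begin{proof}
(i) By \eqref{cayley}, $\Phi(u,0)$ runs through $A_0$, while
$\Phi(0,h)=\{Gh,iGh\}$ runs through $\wh\gN_i$ and has boundary values
$(h,M(i)h)$. By \eqref{dec} their sums fill $A^*$. Finally, \eqref{green} gives
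\[
(\Gm_1\Phi(u,0),h)=[\Phi(u,0),\Phi(0,h)]=2i(u,Gh).
\]

(ii) The element $\Phi(u,h)$ lies in $\wh\gN_z$ exactly when
$Vu=\omega(z)(u+Gh)$. Since $|\omega(z)|<1$, this means
$u=\sum_{n\ge1}\omega(z)^nV^{-n}Gh$. Substitute this in \eqref{bv} and use
\eqref{sym}.

(iii) The orthogonal complement $\gL$ of these vectors reduces $V$ and lies in
$\ker G^*$. By \eqref{bv}, $A=\ker\Gm=\{\Phi(u,0):u\in\ker G^*\}$. Hence
$\{\Phi(u,0):u\in\gL\}$ is an orthogonal summand of $A$. It is self-adjoint in
$\gL$, because its Cayley transform $V|_{\gL}$ is unitary. So $\gL=\{0\}$.
\end{proof}

\subsection{Sufficient conditions for unitary equivalence}
For $j\in\{1,2\}$, let $A^{(j)}$ be a simple closed symmetric operator in $\gH_j$,
and let $\Pi_j=\{\cH_j,\Gm_0^{(j)},\Gm_1^{(j)}\}$ be a boundary triplet for
$A^{(j)*}$ with Weyl function $M_j(\cdot)$. Let $E_j$ be the spectral measure of
$A_0^{(j)}$ and $\Sigma_j$ the spectral function of $M_j(\cdot)$. Let
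$B_j\in[\cH_j]$, and let $K_j\in[\cH,\cH_j]$ be invertible. As in \cite{HMM}, put
\[
\wh\Gm_0^{(j)}=K_j^*\Gm_0^{(j)},\qquad
\wh\Gm_1^{(j)}=K_j^{-1}\bigl(\Gm_1^{(j)}-(\re B_j)\Gm_0^{(j)}\bigr).
\]
This change is invertible and preserves the right-hand side of \eqref{green}. So
$\wh\Pi_j=\{\cH,\wh\Gm_0^{(j)},\wh\Gm_1^{(j)}\}$ is a boundary triplet for
$A^{(j)*}$. Its Weyl function and the corresponding spectral function are
\[
\wh M_j=K_j^{-1}(M_j-\re B_j)(K_j^*)^{-1},\qquad
\wh\Sigma_j=K_j^{-1}\Sigma_j(K_j^*)^{-1}.
\]
With the self-adjoint operator $Q_j=K_j^{-1}(\im B_j)(K_j^*)^{-1}$ we have
\begin{gather}
A_0^{(j)}=\ker\wh\Gm_0^{(j)},\qquad
A_{B_j}^{(j)}=\ker\bigl(\wh\Gm_1^{(j)}-iQ_j\wh\Gm_0^{(j)}\bigr),\label{ext}\\
K_j^*(B_j-M_j(z))^{-1}K_j=\bigl(iQ_j-\wh M_j(z)\bigr)^{-1}.\label{norm}
\end{gather}
Denote by $\Omega_\pm$ the open sets
$\rho(A_{B_1}^{(1)})\cap\rho(A_{B_2}^{(2)})\cap\bC_\pm$.

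\begin{theorem}[{\cite[Theorem 3.9]{HMM}}]\label{thm}
Let \eqref{main} hold on a nonempty open subset of $\Omega_+$, and let one of the
following conditions be satisfied:
\begin{itemize}
\item[(a1)] neither $E_1^{ac}$ nor $E_2^{ac}$ is equivalent to $m$;
\item[(a2)] equality \eqref{main} holds at some point of $\Omega_-$;
\item[(a3)] $\sigma_{ac}(A_0^{(j)})\ne\bR$ for both $j$;
\item[(a4)] the weak derivatives of $\wh\Sigma_1$ and $\wh\Sigma_2$ exist and are
equal at some point $t_0\in\bR$.
\end{itemize}
Then $Q_1=Q_2$, and the triplets $\wh\Pi_1$ and $\wh\Pi_2$ are unitarily
equivalent by means of a unitary operator $U\in[\gH_1,\gH_2]$. Moreover,
$\wt UA_0^{(1)}=A_0^{(2)}$ and $\wt UA_{B_1}^{(1)}=A_{B_2}^{(2)}$.
\end{theorem}

\begin{proof}
Let $V_j$, $G_j$, $\Phi_j$ be given by Lemma \ref{basic} for $\wh\Pi_j$, and put
$D=Q_1-Q_2$.

\emph{Step 1: the moment identity.} Take inverses in \eqref{main}. By
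\eqref{norm} and analytic continuation,
\begin{equation}\label{diff}
\wh M_1(z)-\wh M_2(z)=iD,\qquad z\in\bC_+.
\end{equation}
Comparing the coefficients in \eqref{series}, and taking adjoints, we get
\begin{equation}\label{mom}
G_1^*V_1^nG_1-G_2^*V_2^nG_2=
\begin{cases}D,&n=0,\\0,&n\in\bZ\setminus\{0\}.\end{cases}
\end{equation}
Here $V_j^n=\int\omega^n\,dE_j$, and the right-hand side is $D\int\omega^n\,d\nu$.
A finite signed measure on the circle is determined by its Fourier coefficients.
Hence, for all $h\in\cH$ and all Borel sets $\delta\subset\overline\bR$,
\begin{equation}\label{meas}
\|E_1(\delta)G_1h\|^2-\|E_2(\delta)G_2h\|^2=\nu(\delta)\,(Dh,h).
\end{equation}

\emph{Step 2: each condition gives $D=0$.}

(a1) Choose Borel sets $\delta_j\subset\bR$ with $m(\delta_j)>0$ and
$E_j^{ac}(\delta_j)=0$. After removing a Lebesgue null set, we have
$E_j(\delta_j)=0$. Then \eqref{meas} gives $D\le0$ for $\delta=\delta_1$ and
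$D\ge0$ for $\delta=\delta_2$.

(a2) At the given point, $\wh M_1-\wh M_2$ equals $iD$ by \eqref{main} and
\eqref{norm}. It equals $-iD$ by \eqref{diff} and \eqref{sym}.

(a3) This implies (a1), since $E_j^{ac}$ vanishes on an interval.

(a4) Insert $V_j^{-n}=\int\omega^{-n}\,dE_j$ in \eqref{series}. Since
\[
i+2i\sum_{n\ge1}\frac{\omega(z)^n}{\omega(t)^n}=\frac{1+tz}{t-z}
\]
uniformly in $t\in\overline\bR$ (with value $z$ at $t=\infty$), we obtain
\eqref{nev} for $\wh M_j$ with $d\wh\Sigma_j=(1+t^2)\,G_j^*\,dE_j\,G_j$. So
\eqref{meas} gives $\wh\Sigma_1(t)-\wh\Sigma_2(t)=tD/\pi$. Now differentiate at
$t_0$.

\emph{Step 3: the unitary operator.} By \eqref{mom} with $D=0$, the inner products
\[
(V_j^nG_jh,V_j^kG_jg)=(G_j^*V_j^{n-k}G_jh,g)
\]
do not depend on $j$. By Lemma \ref{basic}(iii), the assignment
$V_1^nG_1h\mapsto V_2^nG_2h$ therefore extends to a unitary operator $U$ from
$\gH_1$ onto $\gH_2$, with $UV_1=V_2U$ and $UG_1=G_2$. Thus
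\[
\wt U\Phi_1(u,h)=\Phi_2(Uu,h).
\]
By \eqref{bv}, $\Phi_1(u,h)$ and $\Phi_2(Uu,h)$ have the same boundary values,
because $G_2^*U=G_1^*$ and $\wh M_1(i)=\wh M_2(i)$. So $\wh\Pi_1$ and $\wh\Pi_2$
are unitarily equivalent by means of $U$. The last assertion follows from
\eqref{ext} and $Q_1=Q_2$.
\end{proof}

\begin{remark}
(i) In \cite{HMM}, conditions (a1) and (a3) include the assumption
$\mul A_0^{(j)}\neq\gH_j$, and (a2) is imposed on all of $\Omega_-$. Neither
restriction was needed. On the form of (a4), see Section \ref{s5}.

(ii) If two Weyl functions coincide, then \eqref{diff} holds with $D=0$ from the
outset. Then \eqref{mom} and Step 3 prove the uniqueness theorem of
\cite{DM91,DM95}.
\end{remark}

\section{Boundary triplets for symmetric dual pairs}\label{s4}

A \emph{boundary triplet} $\Pi=\{\cH\oplus\cH,\Gm,\Gm^\top\}$ \emph{for the dual
pair} $\{A,A\}$ consists of two linear surjections $\Gm=(\Gm_0,\Gm_1)$ and
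$\Gm^\top=(\Gm_0^\top,\Gm_1^\top)$ of $A^*$ onto $\cH\oplus\cH$ such that
\begin{equation}\label{green2}
[\wh f,\wh g]=(\Gm_1\wh f,\Gm_0^\top\wh g)-(\Gm_0\wh f,\Gm_1^\top\wh g),
\qquad\wh f,\wh g\in A^*.
\end{equation}
By \eqref{green2} and the surjectivity of $\Gm^\top$, the map $\Gm$ is closed,
hence bounded. Put $T=\ker\Gm_0$. For $z\in\rho(T)$ the Weyl function $M_\Pi(z)$
is defined by $\Gm_1=M_\Pi(z)\Gm_0$ on $\wh\gN_z$. Unitary equivalence is defined
through $\Gm$, as for ordinary triplets.

Let us write $\infty\in\rho(T)$ if $T\in[\gH]$, and put
$\wh\gN_\infty=\{0\}\oplus\mul A^*$. Then \eqref{dec} also holds for $z=\infty$,
and $M_\Pi(\infty)$ is defined in the same way. The two classes of triplets
introduced in \cite[Section 4]{HMM} now have a common description.

\begin{definition}
Let $\lambda\in\overline\bR$. The triplet $\Pi$ belongs to the class $BT_\lambda$
if $\lambda\in\rho(T)$ and $\Gm_0=\Gm_0^\top$ on $\wh\gN_\lambda$.
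\end{definition}

As in \cite{HMM}, we pass to an ordinary triplet. Here it is read off from the
form $[\cdot,\cdot]$, so that no block matrices are needed.

\begin{lemma}\label{red}
Let $\Pi\in BT_\lambda$ and $F=M_\Pi(\lambda)$. Then $M_\Pi(z)\to F$ strongly as
$z\to\lambda$. Moreover, there are an ordinary boundary triplet
$\Pi'=\{\cH,\Gm_0',\Gm_1'\}$ for $A^*$ and an operator $Q=Q^*\in[\cH]$ such that
\begin{equation}\label{link}
\Gm_0=iQ\Gm_0'-\Gm_1',\qquad \Gm_1=\Gm_0'+F\Gm_0.
\end{equation}
\end{lemma}

\begin{proof}
Let $\wh f=\{f,f'\}\in\wh\gN_\lambda$, and let $\wh g_z=\{g_z,g_z'\}$ be its
component in $T$ in the decomposition \eqref{dec}. For finite $\lambda$ we have
$g_z=(\lambda-z)(T-z)^{-1}f$ and $g_z'=zg_z+(\lambda-z)f$. For $\lambda=\infty$ we
have $g_z=(T-z)^{-1}f'$ and $g_z'=Tg_z$. In both cases $\wh g_z\to0$ as
$z\to\lambda$, so
$M_\Pi(z)\Gm_0\wh f=\Gm_1(\wh f-\wh g_z)\to F\Gm_0\wh f$.

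Put $\Gm_0'=\Gm_1-F\Gm_0$. The map $(\Gm_0,\Gm_0')$ is surjective, and
$\ker\Gm_0'=\ker\Gm\dotplus\wh\gN_\lambda$ by \eqref{dec}. Consider the bounded
skew-Hermitian form on $A^*$
\[
s(\wh f,\wh g)=[\wh f,\wh g]-(\Gm_0'\wh f,\Gm_0\wh g)+(\Gm_0\wh f,\Gm_0'\wh g).
\]
By \eqref{green2} it vanishes if one of the arguments lies in $\ker\Gm$. It also
vanishes if $\wh g\in\wh\gN_\lambda$. Indeed, for $\wh f\in T$ this follows from
\eqref{green2} and $\Gm_0^\top\wh g=\Gm_0\wh g$, and for $\wh f\in\wh\gN_\lambda$
all three terms are zero. So $s$ factors through the bounded surjection $\Gm_0'$:
\[
s(\wh f,\wh g)=2i(Q\Gm_0'\wh f,\Gm_0'\wh g),\qquad Q=Q^*\in[\cH].
\]
With $\Gm_1'=iQ\Gm_0'-\Gm_0$, this equality is Green's identity \eqref{green} for
the surjection $(\Gm_0',\Gm_1')$.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.6 and 4.7]{HMM}}]
Let $\lambda\in\overline\bR$. For $j\in\{1,2\}$, let $A^{(j)}$ be a simple closed
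symmetric operator, and let
$\Pi_j=\{\cH\oplus\cH,\Gm^{(j)},\Gm^{\top(j)}\}\in BT_\lambda$ be a boundary
triplet for $\{A^{(j)},A^{(j)}\}$. If $M_{\Pi_1}=M_{\Pi_2}$ in a punctured complex
neighborhood of $\lambda$, then $\Pi_1$ and $\Pi_2$ are unitarily equivalent.
\end{theorem}

\begin{proof}
Take $F_j$, $Q_j$, $\Pi_j'$ from Lemma \ref{red}, and let $M_j$ be the Weyl
function of $\Pi_j'$. Letting $z\to\lambda$ gives $F_1=F_2$. By \eqref{link},
$T_j=\ker\Gm_0^{(j)}$ is the extension $A^{(j)}_{iQ_j}$ with respect to $\Pi_j'$,
and
\[
M_{\Pi_j}(z)=F_j+(iQ_j-M_j(z))^{-1}
\]
for nonreal $z$ near $\lambda$. So Theorem \ref{thm} applies under (a2), with
$K_j=I$ and $B_j=iQ_j$. It shows that $Q_1=Q_2$ and that $\Pi_1'$ and $\Pi_2'$ are
unitarily equivalent. By \eqref{link}, so are $\Pi_1$ and $\Pi_2$.
\end{proof}

\section{A negative result}\label{s5}

Condition (a4) is stated in \cite[Proposition 3.7]{HMM} with $\Sigma_j$ in place
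of $\wh\Sigma_j$. The proof given there, in \cite[Corollary 3.2(iii)]{HMM}, uses
the equality of the derivatives of $\wh\Sigma_j$. The two readings are equivalent
when $K_1=K_2$. In general the theorem is false with $\Sigma_j$, so the
normalization in (a4) cannot be omitted.

\begin{example}
We use the operator and the triplet of the example in \cite[Section 5]{HMM}, with
different $B_j$ and $K_j$. Let $A=-i\,d/dx$ in $L^2(\bR)$, with domain
$\{f\in W^{1,2}(\bR):f(0)=0\}$, and let $\Pi$ be given by
\[
\sqrt2\,\Gm_0f=f(+0)-f(-0),\qquad \sqrt2\,\Gm_1f=i\bigl(f(+0)+f(-0)\bigr).
\]
The defect elements $e^{izx}\chi_{\bR_\pm}(x)$, $z\in\bC_\pm$, span a dense
subspace, so $A$ is simple. Also $M(z)=i$ in $\bC_+$, so $\Sigma(t)=t/\pi$. Take
$A^{(j)}=A$ and $\Pi_j=\Pi$ for both $j$, and
\[
B_1=0,\quad K_1=1,\qquad B_2=-i,\quad K_2=\sqrt2.
\]
The extension $A_{B_1}$, given by $f(+0)=-f(-0)$, is self-adjoint. The extension
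$A_{B_2}$, given by $f(+0)=0$, is maximal accumulative. Thus $\Omega_+=\bC_+$, and
both sides of \eqref{main} equal $i$ there. The functions $\Sigma_1=\Sigma_2$ have
equal derivatives everywhere. But every $z\in\bC_-$ is an eigenvalue of $A_{B_2}$,
so $A_{B_1}$ and $A_{B_2}$ are not even similar.
\end{example}

\end{document}
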